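\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Constant-Size Secret Sharing and Biclique Coverings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\lbc}{\operatorname{lbc}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\maketitle

\begin{abstract}
A secret-sharing scheme for a graph gives each vertex a random share of a secret bit, so that
the two ends of any edge can recover the bit, while an independent set learns nothing about it.
In [B. Applebaum, O. Nir, The meta-complexity of secret sharing, {\it STOC} 2025] it was asked
whether graphs admitting shares of constant size can be efficiently distinguished from graphs
that need shares of $\Omega(\log n)$ bits, and graphs of the first kind were characterized under
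the assumption that the scheme is linear. We remove this assumption and answer the question in
the affirmative. We prove that a class of graphs admits arbitrary schemes with shares of constant
size if and only if its graphs can be covered by complete bipartite subgraphs with every vertex
in a bounded number of them. In particular, whatever can be done for graphs with shares of constant
size can be done by linear schemes. The proof yields a deterministic algorithm which, given a graph
with $n$ vertices and an integer $w$, runs in time $2^{2^{O(w)}}n^{O(1)}$ and either constructs
a linear scheme with shares of $2^{2^{O(w)}}$ bits or correctly reports that there is no scheme
of any kind with shares of $w$ bits.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. Suppose that a dealer holds a secret bit and sends a random
message, called a {\it share}, to every vertex of a graph $G$. The dealer's procedure is a
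{\it secret-sharing scheme} for $G$ if any two adjacent vertices can compute the secret from their
shares, whereas the joint distribution of the shares of any independent set does not depend on the
secret. The {\it share size} $\sh(G)$ is the least $w$ such that $G$ has a scheme in which every
share is a binary word of length $w$. Secret sharing goes back to Blakley \cite{Blakley} and
Shamir \cite{Shamir}, and graphs describe the case in which all minimal authorized coalitions
have two members.

The basic way of constructing a scheme is to cover the edges of $G$ by {\it bicliques}, i.e.\ complete
bipartite subgraphs, and to share the secret separately in each of them \cite{BL,BDSV}. A vertex then
receives one bit for every biclique containing it. Therefore $\sh(G)\le\lbc(G)$, where the
{\it local biclique cover number} $\lbc(G)$ is the least $\ell$ such that $G$ has a covering with
every vertex in at most $\ell$ bicliques (see e.g.\ \cite{Pinto}). By a theorem of Erd\H os and
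Pyber \cite{EP}, this number is $O(n/\log n)$ for graphs with $n$ vertices\footnote{We write $\log$
for the binary logarithm.}. Schemes obtained from coverings are linear. Non-linear schemes can be much
more economical: Beimel and Farr\`as \cite{BF} showed that almost all graphs have share size $n^{o(1)}$.

The power of non-linear schemes makes it difficult to tell which graphs have short shares. Brickell and
Davenport \cite{BD} described the graphs with {\it ideal} schemes, in which a share is no longer than
the secret, and logarithmic lower bounds were proved for complete graphs (by Kilian and Nisan, see
\cite{BGK}) and for several other families \cite{Csirmaz,vanDijk}. A systematic study of the question was
begun by Applebaum and Nir \cite{AN}. They proved that it is coNP-hard to separate small share size from
large share size when the authorized coalitions are given by a monotone formula. For graphs, they posed
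the following problem.

\medskip
{\bf Problem.} {\it Is it possible to distinguish efficiently between graphs of constant share size and
graphs of share size $\Omega(\log n)$?}

\medskip
Three results of \cite{AN} bear on this problem. First, graphs of constant share size have constant
randomized communication complexity, or equivalently adjacency sketches of constant size in the sense of
\cite{HWZ}. This condition is not sufficient, as hypercubes show. Second, graphs with {\it linear} schemes
of constant share size admit a combinatorial characterization. Third, a natural family of ``myopic''
algorithms cannot solve the problem. To the best of our knowledge, neither an algorithm nor a
characterization valid for arbitrary schemes has been known.

In this paper we provide both. We prove that
\begin{equation}\label{eq:main}
\sh(G)\ \le\ \lbc(G)\ \le\ 2^{2^{O(\sh(G))}}
\end{equation}
for every graph $G$, regardless of its number of vertices. Thus a class of graphs has constant share size
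precisely when it has bounded local biclique cover number. Moreover, for every fixed value of $\sh(G)$ a
covering satisfying (\ref{eq:main}) can be found in polynomial time from the graph alone, and the degree of
the polynomial is an absolute constant. This solves the problem in a strong form, since $\Omega(\log n)$ can
be replaced by a sufficiently large constant. Both results hold even for schemes in which independent sets
are allowed to distinguish the two secrets with advantage $0.99$.

We proceed in the following order. The remainder of this section fixes the terminology.
Section~\ref{sec:tools} establishes two properties of graphs with short shares and turns them into a
covering. Section~\ref{sec:appl} derives the characterization, the algorithm and some consequences for
particular classes, and Section~\ref{sec:concl} lists open problems.

\medskip
For a graph $G=(V,E)$ and a vertex $v$, the set of neighbours of $v$ is $N(v)$. Note that $v\notin N(v)$.
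An {\it arc} is an ordered pair $(u,v)$ of adjacent vertices; $u$ is its {\it tail} and $v$ its {\it head}.
A {\it biclique} is a pair $(X,Y)$ of non-empty vertex sets, called its {\it sides}, such that every vertex
of $X$ is adjacent to every vertex of $Y$. The sides are disjoint, but they need not be independent. A
{\it covering} of $G$ is a family of bicliques such that every edge joins the two sides of one of them. The
{\it load} of a covering is the maximum number of its bicliques containing one vertex, so that $\lbc(G)$ is
the minimum load of a covering.

We write $[q]=\{1,\ldots,q\}$. For a probability distribution $\mu$ on the set $[q]^V$ of all maps
$V\to[q]$ and for $Z\subseteq V$, we denote by $\mu^Z$ the distribution of the restriction to $Z$.

\begin{definition}
Let $q$ be a positive integer and $0<\delta\le 1$. A $(q,\delta)$-scheme for $G$ is a pair $\mu_0,\mu_1$ of
probability distributions on $[q]^V$ such that
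\begin{itemize}
\item[{\rm (S1)}] for every edge $uv$, the distributions $\mu_0^{\{u,v\}}$ and $\mu_1^{\{u,v\}}$ have disjoint supports;
\item[{\rm (S2)}] for every independent set $Z$, we have $\sum_{z\in[q]^Z}\min\{\mu_0^Z(z),\mu_1^Z(z)\}\ge\delta$.
\end{itemize}
\end{definition}

To share a bit $s$, the dealer draws $\sigma$ from $\mu_s$ and gives $\sigma(v)$ to the vertex $v$.
Condition (S2) says that the total variation distance between $\mu_0^Z$ and $\mu_1^Z$ is at most $1-\delta$.
A scheme is {\it perfect} if $\delta=1$, and $\sh(G)$ is the least integer $w\ge0$ such that $G$ has a
$(2^w,1)$-scheme. A scheme is {\it linear over} $GF(2)$ if every bit of every share is a fixed linear
combination of $s$ and of independent uniformly random bits. A scheme for longer secrets can be restricted to
two of them, so our lower bounds on the length of the shares apply to such schemes too.

\section{Tools}
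\label{sec:tools}

Until the end of Section~\ref{sec:covering}, $G=(V,E)$ is a graph with $n$ vertices and at least one edge,
$\mu_0,\mu_1$ is a $(q,\delta)$-scheme for $G$, and $Q\ge 2$ is an integer with $Q\ge q/\delta$. We put
$$h=Q^2+1.$$
The scheme itself is used only in the proofs of Lemmas~\ref{lem:chain} and~\ref{lem:exchange}.

\subsection{Closed sets}

Call a set of vertices {\it closed} if it is an intersection of neighbourhoods, the empty intersection being
$V$. The {\it closure} $\cl(X)$ of a set $X$ is the intersection of all neighbourhoods containing $X$, i.e.\ the
smallest closed set containing $X$. An intersection of closed sets is closed, and
\begin{equation}\label{eq:sep}
\mbox{if $C$ is closed and $a\notin C$, then $C\subseteq N(z)$ and $a\notin N(z)$ for some vertex $z$.}
\end{equation}

Our first lemma bounds the length of chains of closed sets. Such chains correspond to the semi-ladders of
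\cite{FPST}. The device of comparing two independent sharings of different secrets comes from the argument of
Kilian and Nisan for complete graphs (see \cite{BGK}); a similar idea is used in \cite{AV}.

\begin{lemma}\label{lem:chain}
Every chain of closed sets of $G$ has at most $h$ members.
\end{lemma}

\begin{proof}
Let $C_0\subsetneq C_1\subsetneq\ldots\subsetneq C_k$ be closed sets. For $i=1,\ldots,k$, choose
$a_i\in C_i\setminus C_{i-1}$ and, by (\ref{eq:sep}), a vertex $b_i$ with $C_{i-1}\subseteq N(b_i)$ and
$a_i\notin N(b_i)$. The set $Z_i=\{a_i,b_i\}$, which may consist of one vertex, is independent. For $i<j$ the
vertex $a_i$ belongs to $C_{j-1}$ and so is adjacent to $b_j$.

Draw $\sigma_0$ from $\mu_0$ and $\sigma_1$ from $\mu_1$ independently, and let ${\cal E}_i$ be the event that
they agree on $Z_i$. By (S1) they never agree on both ends of an edge, so the events
${\cal E}_1,\ldots,{\cal E}_k$ are pairwise disjoint. On the other hand, by the Cauchy--Schwarz inequality and (S2),
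$$
\Pr({\cal E}_i)=\sum_z\mu_0^{Z_i}(z)\mu_1^{Z_i}(z)\ge\sum_z\min\{\mu_0^{Z_i}(z),\mu_1^{Z_i}(z)\}^2
\ge\frac{\delta^2}{q^2}\ge\frac1{Q^2}.
$$
Hence $k\le Q^2=h-1$.
\end{proof}

As a consequence, intersections of $h$ members of a family of closed sets often coincide.

\begin{lemma}\label{lem:popular}
Let $S$ be a finite non-empty set and let $C_r$, $r\in S$, be closed sets, not necessarily distinct. Then there is
a set $C$ such that $C_{r_1}\cap\ldots\cap C_{r_h}=C$ for at least $(2^{-h}|S|)^h$ tuples $(r_1,\ldots,r_h)\in S^h$.
\end{lemma}

\begin{proof}
Start with $S'=S$. As long as some vertex belongs to $C_r$ for at least half but not all of the indices $r\in S'$,
keep in $S'$ only the indices of the sets containing this vertex. Each such step strictly enlarges the closed set
$\bigcap_{r\in S'}C_r$. By Lemma~\ref{lem:chain} there are at most $h-1$ steps, and so at the end
$|S'|\ge 2^{1-h}|S|$. Put $C=\bigcap_{r\in S'}C_r$. Every vertex outside $C$ is now missed by $C_r$ for at least
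half of the indices $r\in S'$.

Choose $r_1,\ldots,r_h\in S'$ one at a time and denote $D_j=C_{r_1}\cap\ldots\cap C_{r_j}$. The index $r_1$ is
arbitrary, and so is $r_{j+1}$ if $D_j=C$. If $D_j\ne C$, fix a vertex of $D_j\setminus C$ and require that
$C_{r_{j+1}}$ misses it. There are at least $|S'|/2\ge 2^{-h}|S|$ choices at each step. Every resulting tuple has
$D_h=C$, since otherwise $D_1\supsetneq\ldots\supsetneq D_h\supsetneq C$ would be a chain of $h+1$ closed sets.
\end{proof}

\subsection{Exchanging shares}

The second property says that random samples taken from the neighbourhoods of the two ends of an edge rarely form
an independent set. Independent sets of this shape are familiar from lower bounds for linear schemes on graphs
without short cycles \cite{BGP}. In place of linear dependence we use a union bound over the possible values of
one share, as in the Occam's razor argument of learning theory \cite{BEHW}.

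Let $\pi$ be a probability distribution on arcs, and let $x$ be a map from the tails of the arcs in its support to
$V$ such that $x(u)$ is adjacent to $v$ whenever $\pi(u,v)>0$. We denote by $\pi_u$ the conditional distribution of
the head given that the tail is $u$, and by $\pi^v$ the conditional distribution of the tail given that the head
is $v$. For a positive integer $m$, consider the following experiment. Draw $(u,v)$ from $\pi$. Then draw
$v_1,\ldots,v_m$ from $\pi_u$ and $u_1,\ldots,u_m$ from $\pi^v$, all independently, and put
\begin{equation}\label{eq:Z}
Z=\{v_1,\ldots,v_m,\ x(u_1),\ldots,x(u_m)\}.
\end{equation}

\begin{lemma}\label{lem:exchange}
The probability that $Z$ is an independent set is at most $2Q/(m+1)$.
\end{lemma}

\begin{proof}
By (S1), for every arc $(y,z)$ we can fix a function $D_{y,z}:[q]^2\to\{0,1\}$ such that
$D_{y,z}(\sigma(y),\sigma(z))=s$ whenever $\sigma$ is in the support of $\mu_s$.

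Let $\omega=(u,v,u_1,\ldots,u_m,v_1,\ldots,v_m)$ be the outcome of the experiment. Given $\omega$, draw
$(\sigma_0,\sigma_1)$ from a coupling of $\mu_0$ and $\mu_1$. If $Z$ is an independent set, we use (S2) to choose
the coupling so that $\sigma_0$ and $\sigma_1$ agree on $Z$ with probability at least $\delta$. Otherwise the
coupling is arbitrary. The conditional distribution of $\sigma_s$ given $\omega$ is always $\mu_s$. Thus each of
$\sigma_0$ and $\sigma_1$, taken alone, is independent of $\omega$, although the pair need not be.

Suppose that $\sigma_0$ and $\sigma_1$ agree on $Z$. Then for all $j\in[m]$,
$$
D_{x(u),v_j}\big(\sigma_0(x(u)),\sigma_1(v_j)\big)=0
\qquad\mbox{and}\qquad
D_{x(u_j),v}\big(\sigma_0(x(u_j)),\sigma_1(v)\big)=1.
$$
According to whether $D_{x(u),v}\big(\sigma_0(x(u)),\sigma_1(v)\big)$ equals $1$ or $0$, one of the following two
events occurs.
\begin{itemize}
\item[${\cal F}_1$:] For some $a\in[q]$, the function $y\mapsto D_{x(u),y}(a,\sigma_1(y))$ takes value $1$ at $v$
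and value $0$ at each of $v_1,\ldots,v_m$.
\item[${\cal F}_0$:] For some $a\in[q]$, the function $y\mapsto D_{x(y),v}(\sigma_0(x(y)),a)$ takes value $0$ at $u$
and value $1$ at each of $u_1,\ldots,u_m$.
\end{itemize}

The event ${\cal F}_1$ does not involve $\sigma_0$. Conditionally on $\sigma_1$ and $u$, the vertices
$v,v_1,\ldots,v_m$ are independent and identically distributed, and each $a\in[q]$ defines a fixed function. By
symmetry, the probability that this function equals $1$ at the first of the $m+1$ vertices and at no other is at
most $1/(m+1)$. Hence $\Pr({\cal F}_1)\le q/(m+1)$. Conditioning on $\sigma_0$ and $v$ gives the same bound for
${\cal F}_0$. Therefore
$$
\delta\cdot\Pr(Z\mbox{ is an independent set})\le\Pr({\cal F}_0\cup{\cal F}_1)\le\frac{2q}{m+1},
$$
and the lemma follows from $q/\delta\le Q$.
\end{proof}

\subsection{Covering by bicliques}
\label{sec:covering}

We construct a covering in two stages. The following constants depend only on $Q$:
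$$
m=16Qh,\qquad \gamma=\frac1{4m^2},\qquad \varepsilon=\frac1{4(h+1)},\qquad
p=\frac12(\varepsilon\gamma)^{h^2},\qquad \theta=\left(\frac{p}{2^{h+2}}\right)^h.
$$
We denote $L(Q)=2/\theta$. Since $1/(\varepsilon\gamma)$ is polynomial in $Q$, we have $L(Q)=2^{O(Q^6\log Q)}$.

\subsubsection{Covering a constant fraction of the edges}

\begin{definition}
A naming of $G$ is a pair $(A,B)$ of maps assigning to every vertex a closed set, such that $u\in A(u)$ for all $u$
and $B(v)\subseteq N(v)$ for all $v$. The naming catches a pair $(u,v)$ if $A(u)=B(v)$.
\end{definition}

Every pair caught by a naming is an arc, and the pairs caught with the same name form a biclique. In the next proof
we repeatedly condition on events of non-negligible probability until the distributions involved become spread out.
This is a standard step in sunflower arguments (see e.g.\ \cite{ALWZ}). Here it has to be carried out at both ends of
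the arcs at once.

\begin{lemma}\label{lem:partial}
For any assignment of positive weights to the arcs of $G$, there is a naming such that the arcs it catches carry at
least a fraction $p$ of the total weight.
\end{lemma}

\begin{proof}
We maintain a non-empty set $F$ of arcs and a list $x_1,\ldots,x_k$ of maps from the tails of the arcs of $F$ to $V$,
where $x_1(u)=u$ and
\begin{equation}\label{eq:inv}
x_t(u)\in N(v)\quad\mbox{for all }(u,v)\in F\mbox{ and all }t\in[k].
\end{equation}
Initially $F$ consists of all arcs and $k=1$. Let $\pi$ be the distribution on the current set $F$ that is proportional
to the weights. For a tail $u$ and a head $v$ of arcs of $F$, and for $t\in[k]$, put
$$
A(u)=\cl\{x_1(u),\ldots,x_k(u)\},\qquad B_t(v)=\cl\{x_t(u')\,:\,(u',v)\in F\}.
$$
By (\ref{eq:inv}), for every $(u,v)\in F$ the sets $A(u)$ and $B_t(v)$ are contained in $N(v)$.

We call a tail $u$ {\it bad} if there is a vertex $z=z(u)$ with
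$$
z\notin A(u)\qquad\mbox{and}\qquad\Pr_{v'\sim\pi_u}\big(v'\in N(z)\big)>\gamma,
$$
and we call a head $v$ {\it $t$-bad} if there is a vertex $z=z_t(v)$ with
$$
B_t(v)\not\subseteq N(z)\qquad\mbox{and}\qquad\Pr_{u'\sim\pi^v}\big(x_t(u')\in N(z)\big)>\gamma.
$$
We apply the following two operations for as long as possible, recomputing $\pi$, $A$ and the sets $B_t$ after each of them.
\begin{itemize}
\item[(a)] If the arcs with a bad tail have $\pi$-measure greater than $\varepsilon$, keep in $F$ only the arcs $(u,v)$
such that $u$ is bad and $v\in N(z(u))$, and append to the list the map $x_{k+1}(u)=z(u)$.
\item[(b)] If for some $t$ the arcs with a $t$-bad head have $\pi$-measure greater than $\varepsilon$, fix one such $t$
and keep in $F$ only the arcs $(u,v)$ such that $v$ is $t$-bad and $x_t(u)\in N(z_t(v))$.
\end{itemize}
Both operations preserve (\ref{eq:inv}) and retain more than a fraction $\varepsilon\gamma$ of the weight of $F$. In
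particular, $F$ never becomes empty. We analyse the procedure in three claims.

\begin{itemize}
\item[(1)] {\it We always have $k\le h$, and fewer than $h^2$ operations are performed.}
Consider any moment and an arc $(u,v)$ which is still in $F$. Each application of (a) has strictly enlarged $A(u)$.
By Lemma~\ref{lem:chain} there were at most $h-1$ of them, so $k\le h$. Once the map $x_t$ is defined, its values do not
change, and hence $B_t(v)$ can only shrink. Each application of (b) with index $t$ has shrunk it strictly, because the
new set is contained in $N(z_t(v))$ and the old one is not. Thus there were at most $h-1$ such applications for each $t$.
The total is at most $(h-1)+h(h-1)<h^2$.
\end{itemize}

From now on all notation refers to the final state. Call an arc $(u,v)\in F$ {\it $t$-defective} if $u$ is not bad, $v$
is not $t$-bad, and $B_t(v)\not\subseteq A(u)$. Perform the experiment of Lemma~\ref{lem:exchange} with the distribution
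$\pi$ and the map $x=x_t$.

\begin{itemize}
\item[(2)] {\it Conditionally on any $t$-defective arc $(u,v)$, the set $Z$ defined in {\rm (\ref{eq:Z})} is independent
with probability at least $1/2$.}
We consider the three kinds of pairs in $Z$.

Let $i\ne j$. Since $A(u)\subseteq N(v_i)$ and $v_i\notin N(v_i)$, we have $v_i\notin A(u)$. As $u$ is not bad, $v_j$ is
adjacent to $v_i$ with probability at most $\gamma$.

Similarly, $x_t(u_i)$ belongs to $B_t(v)$ and not to its own neighbourhood, so $B_t(v)\not\subseteq N(x_t(u_i))$. As $v$
is not $t$-bad, $x_t(u_j)$ is adjacent to $x_t(u_i)$ with probability at most $\gamma$.

Finally, since $B_t(v)\not\subseteq A(u)$, property (\ref{eq:sep}) gives a vertex $z$ with $A(u)\subseteq N(z)$ and
$B_t(v)\not\subseteq N(z)$. As $v$ is not $t$-bad, for each $i$ we obtain
$$\Pr\big(x_t(u_i)\in A(u)\big)\le\Pr\big(x_t(u_i)\in N(z)\big)\le\gamma.$$
If $x_t(u_i)\notin A(u)$, then each of $v_1,\ldots,v_m$ is adjacent to $x_t(u_i)$ with probability at most $\gamma$,
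because $u$ is not bad.

Altogether, $Z$ contains an edge with probability at most
$2\binom m2\gamma+m\gamma+m^2\gamma=2m^2\gamma=1/2$.

\item[(3)] {\it The arcs $(u,v)\in F$ such that $B_t(v)\subseteq A(u)$ for all $t\in[k]$ have $\pi$-measure at least $1/2$.}
By Claim (2) and Lemma~\ref{lem:exchange}, for each $t$ the $t$-defective arcs have measure at most $4Q/(m+1)<1/(4h)$.
Summing over $t$ gives at most $1/4$. Since neither (a) nor (b) is applicable, the arcs whose tail is bad or whose head is
$t$-bad for some $t$ have measure at most $(h+1)\varepsilon=1/4$. Every other arc of $F$ has the required property.
\end{itemize}

For a head $v$ of an arc of $F$, define $B(v)=\cl(B_1(v)\cup\ldots\cup B_k(v))$, which is a subset of $N(v)$. Wherever $A$
or $B$ is still undefined, put $A(u)=V$ and $B(v)=N(v)$. Then $(A,B)$ is a naming. For every $(u,v)\in F$ and every $t$ we
have $x_t(u)\in B_t(v)$, and hence $A(u)\subseteq B(v)$. For the arcs of Claim (3) the opposite inclusion holds as well, so
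these arcs are caught. By Claims (1) and (3), they carry at least a fraction $\frac12(\varepsilon\gamma)^{h^2}=p$ of the
total weight.
\end{proof}

\subsubsection{Covering all the edges}

Repeated use of Lemma~\ref{lem:partial} gives a covering of load $O(p^{-1}\log n)$, which is too large for our purpose. To
remove the logarithm, we first arrange that every arc is caught many times, using the multiplicative weights method (see
\cite{AHK}). Then each vertex keeps only those intersections of its names that occur frequently.

\begin{theorem}\label{thm:cover}
If a graph $G$ has a $(q,\delta)$-scheme and $Q\ge\max\{2,q/\delta\}$ is an integer, then
$$\lbc(G)\le L(Q)=2^{O(Q^6\log Q)}.$$
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. Let $R=\lceil 8p^{-1}\log n\rceil$. We construct namings $(A_r,B_r)$ for $r=1,\ldots,R$.
In round $r$, we give each arc the weight $2^{-c}$, where $c$ is the number of earlier namings that catch it, and apply
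Lemma~\ref{lem:partial}. The total weight is initially less than $n^2$, and each round multiplies it by at most
$1-p/2\le 2^{-p/2}$. Hence an arc caught $c$ times in the $R$ rounds satisfies $2^{-c}\le n^22^{-pR/2}$, that is,
\begin{equation}\label{eq:often}
c\ge pR/2-2\log n\ge pR/4.
\end{equation}

For a vertex $u$, let ${\cal A}(u)$ be the family of all sets $C$ such that
$$A_{r_1}(u)\cap\ldots\cap A_{r_h}(u)=C$$
for at least $\theta R^h$ tuples $(r_1,\ldots,r_h)\in[R]^h$. Define ${\cal B}(v)$ in the same way from the sets $B_r(v)$.
Each of these families has at most $1/\theta$ members. For a set $C\subseteq V$, put
$$X_C=\{u\,:\,C\in{\cal A}(u)\},\qquad Y_C=\{v\,:\,C\in{\cal B}(v)\}.$$
If $u\in X_C$ and $v\in Y_C$, then $u\in C\subseteq N(v)$ by the definition of a naming. So $(X_C,Y_C)$ is a biclique whenever
both sides are non-empty, and every vertex belongs to at most $2/\theta=L(Q)$ of these bicliques.

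It remains to check that they cover $G$. Let $(u,v)$ be an arc and let $S=\{r\in[R]: A_r(u)=B_r(v)\}$. By (\ref{eq:often}),
$|S|\ge pR/4$. Lemma~\ref{lem:popular}, applied to the sets $C_r=A_r(u)=B_r(v)$ with $r\in S$, gives a set $C$ that is obtained
from at least $(2^{-h}pR/4)^h=\theta R^h$ tuples in $S^h$. The same tuples show that $C\in{\cal A}(u)$ and that
$C\in{\cal B}(v)$. Thus $u\in X_C$ and $v\in Y_C$.
\end{proof}

\subsection{Remarks}
\label{sec:remarks}

Theorem~\ref{thm:cover} tolerates any constant loss of privacy short of a total one. In contrast, it does not tolerate errors in
reconstruction. To see this, let the dealer colour the vertices of the complete graph $K_n$ independently and uniformly with $r$
colours, share the secret among the colours by a perfect scheme for $K_r$, and send each vertex its colour together with the share
of that colour. The size of the shares depends only on $r$, a single vertex learns nothing, and two vertices recover the secret with
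probability at least $1-1/r$. However, $\lbc(K_n)\ge\log n$ by the argument of Hansel \cite{Hansel}: if we delete a random side of
each biclique in a covering of load $\ell$, then every vertex survives with probability at least $2^{-\ell}$, and at most one vertex
survives.

\section{Applications}
\label{sec:appl}

We now combine Theorem~\ref{thm:cover} with the classical construction mentioned in the introduction \cite{BL,BDSV}. We recall its
short proof.

\begin{lemma}\label{lem:upper}
A covering of $G$ of load $\ell$ yields a perfect scheme for $G$ which is linear over $GF(2)$ and has shares of at most $\ell$ bits.
\end{lemma}

\begin{proof}
For each biclique $(X,Y)$, draw a new uniformly random bit $b$, give $b$ to the vertices of $X$, and give $b+s$ to the vertices of $Y$.
The ends of an edge recover $s$ from a biclique covering it. An independent set meets at most one side of each biclique. It therefore
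sees at most one bit per biclique, and these bits are independent and uniform for both values of $s$.
\end{proof}

\subsection{Classes of constant share size}

\begin{theorem}\label{thm:char}
Every graph $G$ with $\sh(G)=w\ge1$ satisfies $w\le\lbc(G)\le 2^{O(w2^{6w})}$. Moreover, for a class $\cal X$ of graphs the following
statements are equivalent:
\begin{itemize}
\item[{\rm (i)}] the share size is bounded in $\cal X$;
\item[{\rm (ii)}] there are $q$ and $\delta>0$ such that every graph in $\cal X$ has a $(q,\delta)$-scheme;
\item[{\rm (iii)}] the local biclique cover number is bounded in $\cal X$;
\item[{\rm (iv)}] the graphs in $\cal X$ have perfect schemes which are linear over $GF(2)$ and have shares of bounded length.
\end{itemize}
\end{theorem}

\begin{proof}
The inequalities follow from Lemma~\ref{lem:upper} and from Theorem~\ref{thm:cover} with $Q=2^w$. Statement (i) implies (ii) with
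$\delta=1$, statement (ii) implies (iii) by Theorem~\ref{thm:cover}, statement (iii) implies (iv) by Lemma~\ref{lem:upper}, and (iv)
implies (i) by definition.
\end{proof}

This sharpens the connection with communication complexity found in \cite{AN}. Given a covering of load $\ell$, label each vertex with
the list of the bicliques containing it and its side in each of them. Adjacency is then a disjunction of at most $\ell^2$ equality tests
between the entries of two labels. Thus, in a class of constant share size, adjacency has a deterministic protocol with a constant number
of calls to an equality oracle.

\subsection{Recognizing graphs of small share size}

The constructions in Section~\ref{sec:covering} never look at the scheme, whose existence serves only to guarantee that they succeed.
They can therefore be run on an arbitrary graph.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm which, given a graph $G$ with $n$ vertices and an integer $Q\ge2$, runs in time
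$2^{O(Q^6\log Q)}n^{O(1)}$ and either
\begin{itemize}
\item outputs a covering of $G$ of load at most $L(Q)$, and hence a perfect linear scheme with shares of at most $L(Q)$ bits, or
\item correctly reports that $G$ has no $(q,\delta)$-scheme with $q/\delta\le Q$, and in particular that $\sh(G)>\log Q$.
\end{itemize}
\end{theorem}

\begin{proof}
If $G$ has no edges, output the empty covering. Otherwise carry out the construction in the proof of Theorem~\ref{thm:cover}, obtaining
each naming by the procedure of Lemma~\ref{lem:partial}. Report that there is no scheme if some run of this procedure reaches $h^2$
operations, or if some edge is left uncovered at the end. By the two proofs, neither happens when $G$ has a $(q,\delta)$-scheme with
$q/\delta\le Q$, so the report is correct. In the remaining case output the pairs $(X_C,Y_C)$ with non-empty sides. The facts that they are
bicliques and that the load is at most $L(Q)$ were derived without using the scheme, so the output is a covering as required.

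Let us estimate the time. Closures are computed in polynomial time, and bad tails and $t$-bad heads are found by trying all vertices $z$.
The weights are of the form $2^{-c}$ with $c\le R$. Hence the $R$ namings are obtained in time polynomial in $n$, $R$ and $Q$. The families
${\cal A}(u)$ and ${\cal B}(v)$ are found by listing the $R^h$ intersections at each vertex and sorting them. Since $R\le 9p^{-1}\log n$ and
$(\log n)^h\le 2^h(\ln n)^h\le 2^hh!\,n$, we have
$$R^h\le(18/p)^h\,h!\,n=2^{O(Q^6\log Q)}\,n.$$
The whole computation is polynomial in this quantity, which proves the theorem.
\end{proof}

In particular, we obtain a positive answer to the problem of Applebaum and Nir.

\begin{cor}\label{cor:AN}
Let $w\ge1$ be a fixed integer and $\eta>0$ a fixed real number. In each of the following cases, a deterministic polynomial-time algorithm
distinguishes between the two kinds of graphs $G$ with $n$ vertices, for all sufficiently large $n$:
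\begin{itemize}
\item[{\rm (i)}] $\sh(G)\le w$ and $\sh(G)>L(2^w)$;
\item[{\rm (ii)}] $\sh(G)\le\frac17\log\log\log n$ and $\sh(G)\ge(\log n)^\eta$;
\item[{\rm (iii)}] $\sh(G)\le\frac17\log\log n$ and $\sh(G)\ge n^\eta$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:alg} with $Q=2^w$, $Q=\lfloor(\log\log n)^{1/7}\rfloor$ and $Q=\lfloor(\log n)^{1/7}\rfloor$, respectively. The quantity
$2^{O(Q^6\log Q)}$ is constant in the first case, $(\log n)^{o(1)}$ in the second and $n^{o(1)}$ in the third, so the running time is polynomial.
A graph of the first kind has $2^{\sh(G)}\le Q$, and so the algorithm outputs a covering. A graph of the second kind has $\sh(G)>L(Q)$, and so by
Lemma~\ref{lem:upper} the algorithm cannot output a covering.
\end{proof}

\subsection{Graphs without large bicliques}

The {\it degeneracy} of a graph is the least $d$ such that each of its non-empty subgraphs has a vertex of degree at most $d$.

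\begin{cor}\label{cor:sparse}
Let $t\ge2$ and let $\cal X$ be a class of graphs containing no $K_{t,t}$ as a subgraph. The share size is bounded in $\cal X$ if and only if
the degeneracy is bounded in $\cal X$.
\end{cor}

\begin{proof}
The vertices of a graph of degeneracy $d$ can be ordered so that each has at most $d$ earlier neighbours. The stars joining a vertex to its later
neighbours form a covering of load at most $d+1$, and Lemma~\ref{lem:upper} applies.

Conversely, in a graph $G$ with no $K_{t,t}$ every biclique $(X,Y)$ has a side of size at most $t-1$, and so covers at most $(t-1)(|X|+|Y|)$ edges.
Restricting an optimal covering to any $k$ vertices, we see that they span at most $(t-1)\lbc(G)k$ edges. Hence the degeneracy of $G$ is at most
$2(t-1)\lbc(G)$, and the conclusion follows from Theorem~\ref{thm:char}.
\end{proof}

\subsection{Intersections of graphs}

For graphs $G$ and $H$ on the same vertex set, let $G\cap H$ be the graph formed by their common edges. Splitting the secret between a scheme for $G$
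and a scheme for $H$ does not give a scheme for $G\cap H$, because an independent set of $G\cap H$ may contain an edge of $G$ and a different edge of
$H$. Nevertheless, constant share size is preserved by this operation.

\begin{cor}
If $\sh(G)\le w$ and $\sh(H)\le w$ for an integer $w\ge1$, then $\sh(G\cap H)\le L(2^w)^2$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cover}, both graphs have coverings of load at most $L(2^w)$. For each biclique $(X,Y)$ of the first and each biclique $(X',Y')$ of the
second, take the pairs $(X\cap X',Y\cap Y')$ and $(X\cap Y',Y\cap X')$, omitting those with an empty side. These pairs form a covering of $G\cap H$. A vertex
belongs to at most one of the two pairs, and only if it belongs to both original bicliques. So the load is at most $L(2^w)^2$, and Lemma~\ref{lem:upper}
completes the proof.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:concl}

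We have shown that the share size and the local biclique cover number are bounded on the same classes of graphs, and that constant share size can be separated
from large share size in polynomial time. We do not know the correct dependence between the two parameters. Our bound is doubly exponential, and it cannot be
made polynomial. Indeed, almost all graphs have share size $n^{o(1)}$ \cite{BF}. They also have $\Omega(n^2)$ edges and no $K_{t,t}$ with
$t=\lceil3\log n\rceil$, so their local biclique cover number is $\Omega(n/\log n)$ by the count in the proof of Corollary~\ref{cor:sparse}. Is it true that
$\lbc(G)\le 2^{O(\sh(G))}$?

Two related notions of cost remain outside our results. The first allows reconstruction to fail with small probability. The second is the information ratio,
which compares the length of the shares with the length of an arbitrarily long secret. Complete graphs have constant cost in both senses, by
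Section~\ref{sec:remarks} and by \cite{Shamir}, so a characterization of either notion must differ from Theorem~\ref{thm:char}.

Finally, a covering of load $\ell$ can be read as a monotone formula which tests whether a set contains an edge and in which every variable occurs at most $\ell$
times. This suggests a question about hypergraphs. Suppose that all minimal authorized coalitions have at most $k$ members and that there is a perfect scheme with
shares of $w$ bits. Can the authorized coalitions always be described by a monotone formula in which the number of occurrences of each variable is bounded in terms
of $k$ and $w$?

\begin{thebibliography}{99}

\bibitem{ALWZ}
R. Alweiss, S. Lovett, K. Wu, J. Zhang,
Improved bounds for the sunflower lemma,
{\it Annals of Mathematics}, 194 (2021) 795--815.

\bibitem{AN}
B. Applebaum, O. Nir,
The meta-complexity of secret sharing,
{\it Proceedings of STOC} 2025. Full version: Cryptology ePrint Archive, Paper 2025/046.

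\bibitem{AV}
B. Applebaum, P. N. Vasudevan,
Placing conditional disclosure of secrets in the communication complexity universe,
{\it J. Cryptology}, 34 (2021).

\bibitem{AHK}
S. Arora, E. Hazan, S. Kale,
The multiplicative weights update method: a meta-algorithm and applications,
{\it Theory of Computing}, 8 (2012) 121--164.

\bibitem{BF}
A. Beimel, O. Farr\`as,
The share size of secret-sharing schemes for almost all access structures and graphs,
{\it Proceedings of TCC} 2020. Full version: Cryptology ePrint Archive, Paper 2020/664.

\bibitem{BGP}
A. Beimel, A. G\'al, M. Paterson,
Lower bounds for monotone span programs,
{\it Computational Complexity}, 6 (1997) 29--45.

\bibitem{BL}
J. Benaloh, J. Leichter,
Generalized secret sharing and monotone functions,
{\it Proceedings of CRYPTO} 1988, 27--35.

\bibitem{Blakley}
G. R. Blakley,
Safeguarding cryptographic keys,
{\it Proceedings of the AFIPS National Computer Conference}, 48 (1979) 313--317.

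\bibitem{BEHW}
A. Blumer, A. Ehrenfeucht, D. Haussler, M. K. Warmuth,
Occam's razor,
{\it Information Processing Letters}, 24 (1987) 377--380.

\bibitem{BDSV}
C. Blundo, A. De Santis, D. R. Stinson, U. Vaccaro,
Graph decompositions and secret sharing schemes,
{\it J. Cryptology}, 8 (1995) 39--64.

\bibitem{BGK}
A. Bogdanov, S. Guo, I. Komargodski,
Threshold secret sharing requires a linear-size alphabet,
{\it Theory of Computing}, 16 (2020).

\bibitem{BD}
E. F. Brickell, D. M. Davenport,
On the classification of ideal secret sharing schemes,
{\it J. Cryptology}, 4 (1991) 123--134.

\bibitem{Csirmaz}
L. Csirmaz,
Secret sharing schemes on graphs,
{\it Studia Sci. Math. Hungar.}, 44 (2007) 297--306.

\bibitem{vanDijk}
M. van Dijk,
On the information rate of perfect secret sharing schemes,
{\it Designs, Codes and Cryptography}, 6 (1995) 143--169.

\bibitem{EP}
P. Erd\H os, L. Pyber,
Covering a graph by complete bipartite graphs,
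{\it Discrete Mathematics}, 170 (1997) 249--251.

\bibitem{FPST}
G. Fabia\'nski, M. Pilipczuk, S. Siebertz, S. Toru\'nczyk,
Progressive algorithms for domination and independence,
{\it Proceedings of STACS} 2019.

\bibitem{Hansel}
G. Hansel,
Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables,
{\it C. R. Acad. Sci. Paris}, 258 (1964) 6037--6040.

\bibitem{HWZ}
N. Harms, S. Wild, V. Zamaraev,
Randomized communication and implicit graph representations,
{\it Proceedings of STOC} 2022.

\bibitem{Pinto}
T. Pinto,
Biclique covers and partitions,
{\it Electronic J. Combinatorics}, 21 (2014).

\bibitem{Shamir}
A. Shamir,
How to share a secret,
{\it Communications of the ACM}, 22 (1979) 612--613.

\end{thebibliography}

\end{document}
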